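\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}

\title{The existence of entropy currents for causal and stable linear relaxation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when a causal and stable linear relaxation system obeys a local second law. We consider strictly dissipative systems in any space dimension whose characteristics are subluminal and of constant multiplicity. A timelike quadratic current with definite entropy production, built from finitely many derivatives of the solution, exists if and only if the Chapman--Enskog system passes an explicit sum-of-squares test. Isotropic fluids and systems with a single conservation law always pass this test. An explicit diffusion model with three conserved densities in three space dimensions fails it: this model is causal and stable, but has no entropy current of any order.
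\end{abstract}

\section{Introduction}
This paper compares the dynamical and the thermodynamic notion of stability for dissipative media with a finite signal speed. Close to a homogeneous equilibrium, such media are described by relaxation systems of the form
\begin{equation}\label{sys}
\partial_t u+\sum_{j=1}^d A^j\partial_j u+Mu=0,\qquad u=u(t,x)\in\R^N,\quad x\in\R^d,
\end{equation}
with constant real matrices $A^j$ and $M$. We choose units in which the speed of light is one. Examples include Maxwell--Cattaneo heat conduction and the linearized Israel--Stewart equations. After a reduction to first order, they also include the linearized Bemfica--Disconzi--Noronha--Kovtun (BDNK) equations \cite{BDN,Kovtun}.

Dynamical stability and causality are conditions on the dispersion relation: plane waves decay, and no characteristic speed exceeds one. Thermodynamic stability asks for a local balance law
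\begin{equation}\label{balance}
\partial_t e+\operatorname{div} f=-\sigma,\qquad e\ge |f|,\qquad \sigma\ge0,
\end{equation}
in which $e$, $f$, and $\sigma$ are quadratic in the solution. Here $e$ measures the entropy deficit relative to equilibrium and $\sigma$ is the entropy production. The inequality $e\ge|f|$ says that $(e,f)$ lies in the future light cone. In relativistic hydrodynamics, $(e,f)$ is called an information current. Gavassino, Antonelli, and Haskell \cite{GAH} showed that the existence of such a current, with $e$ positive definite, implies causality and stability.

We study the converse implication. If $e$ may depend only on $u$, the converse is false, because hyperbolic systems need not be symmetrizable \cite{Lax}. The currents known for higher-order models, however, contain derivatives of the unknowns \cite{GASN}. The natural question is therefore whether a causal and stable system satisfies \eqref{balance} once finitely many derivatives are admitted. To our knowledge, this question has been open beyond particular models.

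Our main result, Theorem~\ref{thm:main}, answers it for strictly dissipative systems with subluminal characteristics of constant multiplicity. All obstructions turn out to be located at frequency zero. Let
\begin{equation}\label{CE}
\partial_t w+\bar A(\nabla)w=B(\nabla)w,\qquad w\in\R^n,
\end{equation}
be the Chapman--Enskog system for the $n$ conserved densities. We prove that \eqref{sys} has a strict entropy current if and only if a biquadratic form built from $\bar A$ and $B$ can be made a strict sum of squares. The derivatives of $u$ then solve a symmetric hyperbolic system with a dissipative source and exactly $n$ conserved densities. It follows that the converse holds for isotropic fluids with any number of charges, and for arbitrary anisotropic systems with one conservation law. For diffusive systems with a symmetric matrix $B$, it holds without exception precisely when $\min\{n,d\}\le2$. We refer to Theorems~\ref{thm:form}, \ref{thm:cases}, and~\ref{thm:counter} for the statements.

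The paper is arranged as follows. Section~\ref{sec:setting} fixes the assumptions and reviews earlier work. In Section~\ref{sec:nec}, we introduce the sum-of-squares condition and show that it is necessary. Section~\ref{sec:local} constructs, for each complex frequency, including those at infinity, a balance law that has the right signs at that frequency. These laws are combined in Section~\ref{sec:global} to prove the main theorem. Section~\ref{sec:cases} verifies the condition for fluids and several other classes, and Section~\ref{sec:counter} contains the counterexample.

\section{Mathematical setting and related work}\label{sec:setting}
For $\xi\in\C^d$, we write $A(\xi)=\sum_j\xi_jA^j$ and $L(\xi)=M+A(\xi)$. The plane waves $e^{st+\xi\cdot x}u_0$ of \eqref{sys} correspond to the eigenvalues $s$ of $-L(\xi)$. Causality and stability are expressed by the following assumptions.
\begin{itemize}
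\item[$(A_1)$] For $k\in\R^d\setminus\{0\}$, the matrix $A(k)$ is diagonalizable with real eigenvalues, and the number of distinct eigenvalues does not depend on $k$. Their moduli are at most $\theta|k|$ for some $\theta<1$.
\item[$(A_2)$] After a linear change of variables, $u=(w,z)\in\R^n\times\R^{N-n}$ and $M=\diag(0,M_2)$, where the eigenvalues of $M_2$ have positive real parts. The case $n=0$ is allowed.
\item[$(A_3)$] There is $c_0>0$ such that, for all $k\in\R^d$, the eigenvalues $s$ of $-L(ik)$ satisfy
\[
\Re s\le -c_0\frac{|k|^2}{1+|k|^2}.
\]
\end{itemize}
The multiplicity condition in $(A_1)$ holds for strictly hyperbolic systems and for rotation invariant ones. Assumption $(A_3)$ is the strict dissipativity of Shizuta and Kawashima \cite{SK}. No symmetry of $A^j$ or $M$ is required.

\begin{definition}\label{def:current}
Let $W=(\partial_x^\alpha u)_{|\alpha|\le p}$. An \emph{entropy current of order $p$} consists of real quadratic forms $e,f^1,\dots,f^d,\sigma$ in $W$, with constant coefficients, such that \eqref{balance} holds for all smooth solutions and $e\ge c|u|^2$ for some $c>0$. The current is \emph{strict} if $p\ge1$ and
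\begin{equation}\label{strict}
e-|f|\ge c|W|^2,\qquad \sigma\ge c\,(|W|^2-|w|^2).
\end{equation}
\end{definition}
Time derivatives can be eliminated by \eqref{sys}, so admitting them would give nothing new. The constant states $(w,0)$ are solutions, and $\sigma$ must vanish on them. Thus \eqref{strict} is the strongest positivity that can be asked for.

In the theory of hyperbolic relaxation, an entropy of order zero is commonly imposed as a hypothesis \cite{CLL,KY}. Its consequences for relativistic theories are worked out in \cite{GAH,GDN}, and \cite{Gav} derives it from the Onsager--Casimir principle. For theories of BDNK type, currents involving derivatives were constructed by hand for a number of models in \cite{GASN}.

Without a source term, symmetrization by means of derivatives is a problem of Godunov's school; see the survey \cite{Godunov}. An algebraic counterpart is Kummer's theorem on determinantal representations of multiples of smooth hyperbolic polynomials \cite{Kummer}. With a source term and a single wave number, representations of stable polynomials in two variables \cite{Knese} lead to a symmetric dissipative system with a prescribed dispersion relation. See also \cite{Serantes}, where bounds on transport coefficients are derived from a realization theorem for hydrodynamic models. In several variables, contractive determinantal representations are obtained in \cite{GKVW} from a Hermitian Positivstellensatz, for polynomials without zeros in a closed domain. That hypothesis excludes conservation laws, which produce a zero on the boundary. These results also concern determinants, whereas we seek an identity for the solutions of the given system.

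Our proof combines two known devices. One is the patching of symbols by a partition of unity, as in Kreiss's construction of symmetrizers \cite{Kreiss}; we apply it on complex projective space. The other is the Hermitian Positivstellensatz of Quillen and of Catlin and D'Angelo, in the spirit of \cite{GKVW}.

\subsection{Notation and auxiliary results}
The dot denotes the bilinear product $\xi\cdot\eta=\sum_j\xi_j\eta_j$, and $X^*$ is the conjugate transpose of $X$. A \emph{Hermitian polynomial} is a matrix function
\[
F(\xi)=\sum_{\alpha,\beta}\bar\xi^{\alpha}F_{\alpha\beta}\,\xi^\beta,\qquad F_{\alpha\beta}^*=F_{\beta\alpha}.
\]
It is \emph{bihomogeneous of degree $p$} if only terms with $|\alpha|=|\beta|=p$ occur. We call the block matrix $(F_{\alpha\beta})$ its \emph{coefficient matrix}, and we identify $F$ with the form $\sum(\partial^\alpha u)^*F_{\alpha\beta}\partial^\beta u$. Under this identification, $\partial_j$ acts as multiplication by $\xi_j+\bar\xi_j$. Hence the identity in \eqref{balance} holds for all complex solutions if and only if
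\begin{equation}\label{symbol}
\sigma=eL+L^*e-\sum_j(\xi_j+\bar\xi_j)f^j\qquad\text{on }\C^d.
\end{equation}
For the ``only if'' part, insert the solutions $e^{\xi\cdot x}e^{-tL(\xi)}u_0$. A balance law with real coefficients extends from real to complex solutions by adding the identities for $\Re u$ and $\Im u$. Conversely, a Hermitian form restricts to a real quadratic form on real solutions.

We often use Lyapunov's theorem: if the eigenvalues of $X$ have positive real parts, then $PX+X^*P>0$ for some $P>0$, and $P$ can be taken real if $X$ is real. We also need the following three facts.

\begin{lemma}[Quillen \cite{Quillen}, Catlin and D'Angelo \cite{CD,DAngelo}]\label{lem:Q}
Let $F$ be a bihomogeneous Hermitian matrix polynomial on $\C^{d+1}$ with $F(\zeta)>0$ for all $\zeta\neq0$. Then the coefficient matrix of $|\zeta|^{2m}F$ is positive definite for all large $m$.
\end{lemma}
The cited matrix theorem gives a factorization $|\zeta|^{2m}F=R^*R$ with $R$ holomorphic, hence a positive semidefinite coefficient matrix, for some $m$. This property persists when $m$ increases. Definiteness follows by applying the theorem to $F-\varepsilon|\zeta|^{2p}I$, where $p$ is the degree of $F$.

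\begin{lemma}\label{lem:flat}
Let $\mathcal A$ be a matrix of real polynomials on $\R^q$. If $U$ is real analytic near $0$ and $\mathcal AU=0$, then there is a polynomial vector $U_1$ with $\mathcal AU_1=0$ and $U_1(0)=U(0)$.
\end{lemma}
\begin{proof}
The ring of formal power series is flat over the polynomial ring \cite[Proposition~10.14]{AM}. Therefore the Taylor series of $U$ is a finite sum $\sum_i\phi_iU^{(i)}$ with power series $\phi_i$ and polynomial solutions $U^{(i)}$. Take $U_1=\sum_i\phi_i(0)U^{(i)}$.
\end{proof}

The next bound is well known; its role in relativistic hydrodynamics is discussed in \cite{HSSW}. We include the short proof.

\begin{lemma}\label{lem:cone}
Let $(A_1)$ and $(A_3)$ hold, and let $\xi\in\C^d$. The eigenvalues $s$ of $-L(\xi)$ and the eigenvalues $a$ of $A(\xi)$ satisfy
\[
\Re s\le\theta|\Re\xi|,\qquad |\Re a|\le\theta|\Re\xi|.
\]
\end{lemma}
\begin{proof}
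Fix $k\in\R^d$ and a real unit vector $\nu$. Let $g(\lambda)$ be the logarithm of the spectral radius of $e^{-L(ik+\lambda\nu)}$, minus $\theta\Re\lambda$. This function is subharmonic \cite{Vesentini}, and $g(\lambda)\le C(1+|\lambda|)$. By $(A_3)$, it is nonpositive on the imaginary axis. By $(A_1)$, we have $\limsup g(\lambda)/\lambda\le0$ as $\lambda\to+\infty$.

For $\varepsilon>0$, the Phragm\'en--Lindel\"of principle in two quadrants shows that $g-\varepsilon\Re\lambda$ is bounded above for $\Re\lambda\ge0$. It is then nonpositive there, by the same principle in the half-plane. Letting $\varepsilon\to0$ gives the first bound. The second follows from $L(\pm t\xi)/t\to\pm A(\xi)$ as $t\to\infty$.
\end{proof}

\section{The Chapman--Enskog system and a necessary condition}\label{sec:nec}
In this section, we only assume that $M=\diag(0,M_2)$ with $M_2$ invertible. We split $A(\xi)$ into the corresponding blocks and set
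\[
\bar A(\xi)=A_{11}(\xi)=\sum_j\xi_j\bar A^j,\qquad B(\xi)=A_{12}(\xi)M_2^{-1}A_{21}(\xi).
\]
These are the symbols in \eqref{CE}. For small $\xi$, the two groups of eigenvalues of $L(\xi)$ are separated, and their invariant subspaces are graphs over the $w$-space and the $z$-space. This yields holomorphic matrices with real Taylor coefficients such that
\begin{equation}\label{decouple}
V=\begin{pmatrix}I&V_{12}\\V_{21}&I\end{pmatrix},\qquad V(0)=I,\qquad V^{-1}LV=\diag(\Lambda,\Lambda'),\qquad\Lambda'(0)=M_2.
\end{equation}
The first block column of $LV=V\diag(\Lambda,\Lambda')$ reads $\Lambda=A_{11}+A_{12}V_{21}$ and $A_{21}+(M_2+A_{22})V_{21}=V_{21}\Lambda$. Thus $V_{21}=-M_2^{-1}A_{21}+O(|\xi|^2)$ and
\begin{equation}\label{Lambda}
\Lambda(\xi)=\bar A(\xi)-B(\xi)+O(|\xi|^3).
\end{equation}
For $\delta\ge0$, we consider the following condition.
\begin{itemize}
\item[$(C_\delta)$] There are a real symmetric matrix $H>0$ and real skew-symmetric matrices $K^1,\dots,K^d$ with the following properties. All $H\bar A^j$ are symmetric. Moreover, with $K(k)=\sum_jk_jK^j$ and
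\begin{equation}\label{Q}
Q(k,v)=v\cdot HB(k)v+\bar A(k)v\cdot K(k)v,\qquad k\in\R^d,\ v\in\R^n,
\end{equation}
the form $Q(k,v)-\delta|k|^2|v|^2$ is a sum of squares of real bilinear forms in $(k,v)$.
\end{itemize}
The matrices $K^j$ are compensating matrices in the sense of \cite{SK}. For $n=0$, the condition is void. Since $Q$ is linear in $(H,K)$, checking $(C_\delta)$ is a semidefinite feasibility problem with a Gram matrix of size $dn$.

\begin{proposition}\label{prop:nec}
Let $e,f,\sigma$ be real quadratic forms in $W$ such that $\partial_te+\operatorname{div}f=-\sigma$ for all smooth solutions. If $e\ge c|w|^2$ with $c>0$ and $\sigma\ge2\delta|\nabla w|^2$ with $\delta\ge0$, then $(C_\delta)$ holds.
\end{proposition}
\begin{proof}
Let $V_1$ be the first block column of $V$ and put $\tilde e=V_1^*eV_1$. Since $LV_1=V_1\Lambda$, identity \eqref{symbol} gives
\begin{equation}\label{slow}
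V_1^*\sigma V_1=\tilde e\Lambda+\Lambda^*\tilde e\qquad\text{at }\xi=ik.
\end{equation}
All coefficients are real and $\tilde e$ is Hermitian. Therefore
\[
\tilde e(ik)=H+iK(k)+O(|k|^2),\qquad \Lambda(ik)=i\bar A(k)+B(k)+O(|k|^3),
\]
where $H\ge cI$ is real symmetric and $K(k)$ is real, skew-symmetric, and linear in $k$.

The form $\sigma-2\delta|\nabla w|^2$ is nonnegative, so it equals $\sum_m|R_m(\nabla)u|^2$ for some rows $R_m$ of real polynomials. At $k=0$, the right-hand side of \eqref{slow} vanishes, whence $R_m(0)V_1(0)=0$. Consequently $R_m(ik)V_1(ik)=ir_m(k)+O(|k|^2)$ with real rows $r_m(k)$ that are linear in $k$. The first-order terms of \eqref{slow} now give $H\bar A(k)=\bar A(k)^TH$. The second-order terms give
\[
2\delta|k|^2I+\sum_mr_m^Tr_m=HB+B^TH-K\bar A+\bar A^TK.
\]
On a real vector $v$, the right-hand side takes the value $2Q(k,v)$.
\end{proof}

\section{Balance laws that are positive at one frequency}\label{sec:local}
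To treat bounded and unbounded frequencies together, we write $\xi=\zeta'/\zeta_0$ with $\zeta=(\zeta_0,\zeta')\in\C^{1+d}$. Frequencies then become points of the compact space $\PP^d(\C)$. Let $J(w,z)=z$ and
\[
\cL(\zeta)=\zeta_0M+A(\zeta'),\qquad Y(\zeta)u=(\zeta_1u,\dots,\zeta_du,\zeta_0Ju).
\]
We denote vectors in the target space of $Y$ by $y=(y_1,\dots,y_d,y_0)$. For $\zeta_0=1$, the matrix $Y$ is the symbol of $u\mapsto(\nabla u,z)$. We look for the entropy production in the form $\sigma=Y^*\Gamma Y$. This builds in its degeneracy at $\xi=0$ and allows $\Gamma$ to be positive definite everywhere. The homogeneous version of \eqref{symbol} is then
\begin{equation}\label{hom}
|\zeta_0|^2\,Y^*\Gamma Y=\bar\zeta_0\,e\cL+\zeta_0\,\cL^*e-\sum_{j=1}^d(\bar\zeta_0\zeta_j+\zeta_0\bar\zeta_j)f^j.
\end{equation}
A \emph{law of degree $p\ge1$} is a solution $(e,f,\Gamma)$ of \eqref{hom} consisting of Hermitian polynomials, where $e$ and $f^j$ are bihomogeneous of degree $p$ and $\Gamma$ is bihomogeneous of degree $p-1$. We call a triple $(e,f,\Gamma)$ \emph{positive} at a point if, at that point,
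\begin{equation}\label{pos}
\Gamma>0\qquad\text{and}\qquad e+\nu\cdot f>0\quad\text{for all }\nu\in\R^d\text{ with }|\nu|\le1.
\end{equation}

\begin{proposition}\label{prop:local}
Let $(A_1)$--$(A_3)$ hold, and let $(C_\delta)$ hold for some $\delta>0$. Then for every $\mathbf x\in\PP^d(\C)$, there is a law that is positive at $\mathbf x$.
\end{proposition}
\begin{proof}
\emph{Step 1: Two reductions.} Choose an affine chart $\{\ell(\zeta)=1\}$ containing $\mathbf x$, where $\ell$ is linear. It suffices to find a real analytic Hermitian solution of \eqref{hom} near $\mathbf x$ in this chart that is positive at $\mathbf x$. Indeed, \eqref{hom} is a linear system with polynomial coefficients in the real coordinates of the chart. Lemma~\ref{lem:flat} provides a polynomial solution with the same value at $\mathbf x$. For large $p$, the matrices
\[
|\ell|^{2p}e(\zeta/\ell),\qquad|\ell|^{2p}f(\zeta/\ell),\qquad|\ell|^{2p-2}\Gamma(\zeta/\ell)
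\]
then form the required law.

If $\zeta'\ne0$ at $\mathbf x$, it even suffices to solve \eqref{hom} with $Y^*\Gamma Y$ replaced by a real analytic Hermitian matrix $\sigma$ such that $\sigma(\mathbf x)>0$. For we may then define $\Gamma$ by
\[
y^*\Gamma y=|\zeta'|^{-2}\sum_{j=1}^dy_j^*\sigma y_j+\sum_{j=1}^d|\zeta_jy_0-\zeta_0Jy_j|^2.
\]
The second sum vanishes for $y=Yu$, so $Y^*\Gamma Y=\sigma$. If $y^*\Gamma y=0$ at $\mathbf x$, the first sum forces $y_1=\dots=y_d=0$, and the second then forces $y_0=0$.

\medskip
\emph{Step 2: Finite frequencies $\xi_*\ne0$.} We use the chart $\zeta_0=1$. Fix $\theta<\theta'<1$ and a real unit vector $\nu_*$ with $\Re\xi_*=|\Re\xi_*|\nu_*$. The eigenvalues of $X=L(\xi_*)+\theta'|\Re\xi_*|I$ have positive real parts. This follows from Lemma~\ref{lem:cone} if $\Re\xi_*\ne0$, and from $(A_3)$ otherwise. Take a constant $e>0$ with $eX+X^*e>0$, set $f=-\theta'\nu_*e$, and define $\sigma$ by \eqref{symbol}. Then $\sigma(\xi_*)=eX+X^*e>0$ and $e+\nu\cdot f\ge(1-\theta')e$.

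\medskip
\emph{Step 3: Nonreal directions at infinity.} Let $\mathbf x=[0:\omega]$, where $\omega$ is not a multiple of a real vector. Put
\[
\Delta=|\zeta'|^4-|\zeta'\cdot\zeta'|^2,\qquad h=|\zeta'|^2\,\bar\zeta'-\overline{(\zeta'\cdot\zeta')}\,\zeta'.
\]
Then $\Delta>0$ near $\mathbf x$, and we have $\zeta'\cdot h=\Delta$ and $\zeta'\cdot\bar h=0$. For a constant $e>0$ to be chosen, set
\[
T=e\cL-\tfrac12\zeta_0I,\qquad f^j=\Delta^{-1}(h_jT+\bar h_jT^*).
\]
Since $\sum_j\zeta_jf^j=T$, the right-hand side of \eqref{hom} equals $|\zeta_0|^2I$. We may therefore take $\sigma=I$.

At $\mathbf x$, the matrix $\nu\cdot f$ is the Hermitian part of $eA(\mu)$, where $\mu=2\Delta^{-1}(\nu\cdot h)\,\omega$. If $\nu$ is orthogonal to $\Re\omega$ and $\Im\omega$, then $\mu=0$. If $\nu=b\omega+\bar b\bar\omega$ with $b\in\C$, then $\mu=2b\omega$ and $\Re\mu=\nu$. Thus $\Re\mu$ is an orthogonal projection of $\nu$, and $|\Re\mu|\le1$ for $|\nu|\le1$. By Lemma~\ref{lem:cone}, the eigenvalues of $A(\mu)$ have real parts in $[-\theta,\theta]$.

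Given $\varepsilon>0$, triangularize $A(\omega)$ and rescale the basis so that $A(\omega)=S^{-1}(\mathcal D+\mathcal E)S$ with $\mathcal D$ diagonal and $\|\mathcal E\|\le\varepsilon$. Since $\mu$ is a bounded multiple of $\omega$, the choice $e=S^*S$ gives
\[
e+\nu\cdot f\ge(1-\theta-C\varepsilon)\,e,
\]
where $C$ depends only on $\omega$. This is positive for small $\varepsilon$.

\medskip
\emph{Step 4: Real directions at infinity.} Let $\mathbf x=[0:\omega]$ with a real unit vector $\omega$. We use the chart $\zeta'\cdot\omega=1$. By $(A_1)$, the distinct eigenvalues $a_m$ of $A$ and their spectral projectors $\Pi_m$ extend holomorphically to a complex neighborhood of $\omega$. The identity $A\Pi_m=a_m\Pi_m$ holds for real arguments, and hence for complex ones. Lemma~\ref{lem:cone}, applied at $\xi=\varepsilon\nu-i\omega$ with $\varepsilon\to0$, shows that $|\nabla a_m(\omega)|\le\theta$.

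As the numbers $a_m(\omega)$ are distinct, there is an invertible holomorphic matrix $U(\zeta)$ near $\mathbf x$ such that $U\cL U^{-1}$ is block diagonal, with one block for each $m$. For $\zeta_0=0$, the $m$th block equals $a_m(\zeta')I$. It therefore has the form
\[
a_m(\zeta')I+\zeta_0M_m(\zeta),\qquad M_m\text{ holomorphic}.
\]
For $\zeta=(-i/t,\omega)$, we have $\cL/\zeta_0=L(it\omega)$, whose blocks are $ita_m(\omega)I+M_m(\zeta)$. Letting $t\to\infty$ in $(A_3)$, we see that the eigenvalues of $M_m(\mathbf x)$ have real parts at least $c_0$. Choose constant matrices $P_m>0$ with $P_mM_m+M_m^*P_m>0$ at $\mathbf x$.

Write $\zeta'=\alpha+i\beta$ with real $\alpha$ and $\beta$. In our chart, $\alpha\cdot\omega=1$ and $\beta\cdot\omega=0$. Define real vectors
\[
g_m^0=\int_0^1\Re\nabla a_m(\alpha+it\beta)\,dt,\qquad g_m=g_m^0+\big(\Re a_m(\zeta')-\alpha\cdot g_m^0\big)\,\omega.
\]
Then $\beta\cdot g_m=\Im a_m(\zeta')$ and $\alpha\cdot g_m=\Re a_m(\zeta')$, that is, $\zeta'\cdot g_m=a_m(\zeta')$. By Euler's identity, $g_m(\mathbf x)=\nabla a_m(\omega)$. It follows that
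\[
e=U^*\diag(P_m)U,\qquad f^j=U^*\diag(g_m^jP_m)U,\qquad\sigma=U^*\diag(P_mM_m+M_m^*P_m)U
\]
solve \eqref{hom} with $\sigma$ in place of $Y^*\Gamma Y$. At $\mathbf x$, we have $\sigma>0$ and $e+\nu\cdot f\ge(1-\theta)e$.

\medskip
\emph{Step 5: The frequency $\xi=0$.} This is the only step that uses $(C_\delta)$. We work in the chart $\zeta_0=1$ and start with the block $\Lambda$ from \eqref{decouple}. Write $\Lambda=\sum_j\xi_j\Lambda^j(\xi)$, where the $\Lambda^j$ are holomorphic with real Taylor coefficients and $\Lambda^j(0)=\bar A^j$. With $\kappa(\xi)=\frac12K(\xi)$ and $G^j=(H+\kappa)\Lambda^j$, set
\[
e_1=H+\kappa+\kappa^*,\qquad f_1^j=G^j+(G^j)^*-G^j(0).
\]
These matrices are Hermitian because $G^j(0)=H\bar A^j$ is symmetric. Expanding the products, we find
\[
e_1\Lambda+\Lambda^*e_1-\sum_j(\xi_j+\bar\xi_j)f_1^j=R+R^*,\qquad R=\kappa^*\Lambda-\sum_j\bar\xi_j\big(G^j-G^j(0)\big).
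\]
Every term of $R$ contains a factor $\bar\xi_j\xi_l$. Hence $R+R^*=\sum_{j,l}\bar\xi_j\Gamma_1^{jl}\xi_l$, where $\Gamma_1=(\Gamma_1^{jl})$ is a real analytic Hermitian $dn\times dn$ matrix and $\Gamma_1(0)$ is real. For real $\xi=k$, expansion \eqref{Lambda} gives
\[
R=\kappa^T\bar A-\kappa\bar A+HB+O(|k|^3).
\]
Therefore the quadratic form of $\Gamma_1(0)$ takes the value $2Q(k,v)$ on each real tensor $k\otimes v$.

By $(C_\delta)$, some real symmetric matrix $\Gamma_*\ge2\delta I$ has the same property. The difference $\mathcal N=\Gamma_*-\Gamma_1(0)$ is symmetric, so $(\mathcal N^{jl})^T=\mathcal N^{lj}$, and its form vanishes on all $k\otimes v$. This implies $\mathcal N^{jl}+\mathcal N^{lj}=0$. We now subtract from $f_1^j$ the Hermitian matrix
\[
\tfrac12\sum_l\big(\mathcal N^{jl}\xi_l+\bar\xi_l\,\mathcal N^{lj}\big).
\]
This adds $\sum_{j,l}\bar\xi_j\mathcal N^{jl}\xi_l$ to $R+R^*$ and leaves $f_1^j(0)$ unchanged. We may thus assume that $\Gamma_1(0)=\Gamma_*>0$.

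The eigenvalues of $\Lambda(\xi)$ are eigenvalues of $L(\xi)$, and $\Lambda(t\nu)/t\to\bar A(\nu)$ as $t\to0$. By Lemma~\ref{lem:cone}, the real eigenvalues of $\bar A(\nu)$ lie in $[-\theta,\theta]$ for $|\nu|\le1$. Since $H\bar A(\nu)$ is symmetric, we obtain $e_1+\nu\cdot f_1=H+H\bar A(\nu)\ge(1-\theta)H$ at $\xi=0$.

For the second block, choose $P>0$ with $PM_2+M_2^TP>0$. Let $y_j^w$ be the $w$-component of $y_j$, and define $\tilde e=\diag(e_1,P)$, $\tilde f^j=\diag(f_1^j,0)$, and
\[
y^*\tilde\Gamma y=\sum_{j,l}(y_j^w)^*\Gamma_1^{jl}y_l^w+y_0^*(P\Lambda'+\Lambda'^*P)y_0+\sum_j|\xi_jy_0-Jy_j|^2.
\]
This triple solves \eqref{hom} for the symbol $\diag(\Lambda,\Lambda')$ and is positive at $\xi=0$.

It remains to return to the original variables. Write $J(V^{-1}-I)=\sum_j\xi_jC_j(\xi)$ with holomorphic $C_j$. Then $YV^{-1}=XY$ for the invertible holomorphic matrix
\[
Xy=\Big(V^{-1}y_1,\dots,V^{-1}y_d,\ y_0+\sum_jC_jy_j\Big).
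\]
The triple $e=(V^{-1})^*\tilde eV^{-1}$, $f^j=(V^{-1})^*\tilde f^jV^{-1}$, $\Gamma=X^*\tilde\Gamma X$ has the required properties.
\end{proof}

\section{Existence of an entropy current and the symmetric form}\label{sec:global}
We can now state and prove the characterization announced in the introduction.

\begin{theorem}\label{thm:main}
Let $(A_1)$--$(A_3)$ hold. System \eqref{sys} has a strict entropy current of some finite order if and only if $(C_\delta)$ holds for some $\delta>0$. If $(C_0)$ fails, then \eqref{sys} has no entropy current of any order.
\end{theorem}
\begin{proof}
The necessity statements follow from Proposition~\ref{prop:nec}. Assume now that $(C_\delta)$ holds with $\delta>0$.

Equation \eqref{hom} is preserved under sums and under multiplication by scalar real bihomogeneous polynomials. Positivity at a point is an open condition. By Proposition~\ref{prop:local} and compactness, there are laws $\mathcal F_1,\dots,\mathcal F_r$ and an open cover $\mathcal O_1,\dots,\mathcal O_r$ of $\PP^d(\C)$ such that $\mathcal F_i$ is positive on $\mathcal O_i$. Multiplying by powers of $|\zeta|^2$, we may assume that these laws have the same degree.

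Let $(\phi_i)$ be a continuous partition of unity subordinate to the cover. The triples satisfying \eqref{pos} form an open convex cone, so $\sum_i\phi_i\mathcal F_i$ is positive at every point of the unit sphere of $\C^{d+1}$. The restrictions of real bihomogeneous polynomials to this sphere form an algebra of functions on $\PP^d(\C)$ that contains the constants and separates points. By the Stone--Weierstrass theorem, we can approximate the $\phi_i$ uniformly by such polynomials $\psi_i$ of a common degree. If the approximation is close enough, then
\[
(e,f,\Gamma)=\sum_i\psi_i\mathcal F_i
\]
is a law that is positive at every point.

By compactness, $e+\nu\cdot f>0$ holds on the sphere for all $\nu$ in some ball of radius greater than one. Choose a polytope that lies in this ball and contains the unit ball. Apply Lemma~\ref{lem:Q} to $\Gamma$ and to $e+\nu\cdot f$ for each vertex $\nu$. After multiplying the law by a power of $|\zeta|^2$, all these polynomials have positive definite coefficient matrices. By convexity, the coefficient matrix of $e+\nu\cdot f$ is then bounded below by some $cI>0$, uniformly for $|\nu|\le1$.

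Let $p$ be the degree of the resulting law, and set $\zeta_0=1$. The monomials of degree $p$ in $\zeta$ become all monomials of degree at most $p$ in $\xi$. Equation \eqref{hom} becomes \eqref{symbol} with $\sigma=Y^*\Gamma Y$. The associated quadratic forms thus satisfy the identity in \eqref{balance}. They also satisfy $e+\nu\cdot f\ge c|W|^2$ for all $|\nu|\le1$, and
\[
\sigma\ge c\sum_{|\alpha|\le p-1}\big(|\partial^\alpha\nabla u|^2+|\partial^\alpha z|^2\big)\ge c\,(|W|^2-|w|^2).
\]
This proves \eqref{strict}.
\end{proof}

A strict current puts the system into the form that is usually postulated in extended thermodynamics, without adding conservation laws.

\begin{theorem}\label{thm:form}
Let $(A_1)$--$(A_3)$ hold, and let $(C_\delta)$ hold for some $\delta>0$. Then there is $p\ge1$ such that, for every smooth solution of \eqref{sys}, the vector $W=(\partial_x^\alpha u)_{|\alpha|\le p}$ solves a system
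\begin{equation}\label{symform}
E^0\partial_tW+\sum_jE^j\partial_jW+\Xi W=0
\end{equation}
with constant real matrices. The matrices $E^0,\dots,E^d$ are symmetric, and $E^0+\sum_j\nu_jE^j>0$ for $|\nu|\le1$. Moreover, $\Xi+\Xi^T\ge0$, and $\Xi$ and $\Xi+\Xi^T$ have the same kernel, which has dimension $n$.
\end{theorem}
\begin{proof}
Let $E^0$, $E^j$, and $\Sigma$ be the symmetric matrices of the forms $e$, $f^j$, and $\sigma$ from Theorem~\ref{thm:main}. Let $W'$ collect the spatial derivatives of $u$ of order $p+1$. By \eqref{sys}, there are constant matrices $\Xi$ and $Z$ such that
\[
E^0\partial_tW+\sum_jE^j\partial_jW=-\Xi W+ZW'.
\]
The balance law says that $2W\cdot(-\Xi W+ZW')=-W\cdot\Sigma W$. The values of $W$ and $W'$ at a point can be prescribed freely by taking polynomial initial data. Hence $Z=0$ and $\Xi+\Xi^T=\Sigma$.

If $\Xi W=0$, then $W\cdot\Sigma W=0$, so that $\Sigma W=0$. By \eqref{strict}, a vector in the kernel of $\Sigma$ belongs to a constant state $(w,0)$. Conversely, such a state solves \eqref{symform}, so its vector $W$ lies in the kernel of $\Xi$.
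\end{proof}

\section{Fluids and other systems for which the converse holds}\label{sec:cases}
We next identify classes in which $(C_\delta)$ follows from stability. We say that \eqref{sys} describes an \emph{isotropic fluid} if $d\ge2$, the conserved densities are $w=(\rho,m)\in\R^r\times\R^d$, and
\begin{equation}\label{fluid}
\begin{aligned}
\bar A(k)(\rho,m)&=\big((k\cdot m)\,a,\ (b\cdot\rho)\,k\big),\\
B(k)(\rho,m)&=\big(|k|^2D\rho,\ \mu_\perp|k|^2m+(\mu_\parallel-\mu_\perp)(k\cdot m)\,k\big).
\end{aligned}
\end{equation}
Here $D$ is a real $r\times r$ matrix, $a,b\in\R^r$, and the squared speed of sound $c_s^2=a\cdot b$ is assumed to be positive. The form \eqref{fluid} is forced by $O(d)$-invariance when the conserved densities are $r$ scalars and one vector.

\begin{theorem}\label{thm:cases}
Let $(A_1)$--$(A_3)$ hold. System \eqref{sys} has a strict entropy current, and can be written in the form \eqref{symform}, in each of the following cases:
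\begin{itemize}
\item[(i)] it describes an isotropic fluid;
\item[(ii)] $n\le1$;
\item[(iii)] $d=1$ and $\bar A^1$ is diagonalizable;
\item[(iv)] $\bar A=0$, the matrices $B(k)$ are symmetric, and $\min\{n,d\}\le2$.
\end{itemize}
\end{theorem}
\begin{proof}
We verify $(C_\delta)$ for some $\delta>0$. By \eqref{Lambda} and $(A_3)$, the eigenvalues of $\bar A(k)$ are real. Let $\bar a$ be a semisimple one, with spectral projector $\Pi$. By first-order perturbation theory, $\Lambda(itk)$ has the eigenvalues $it\bar a+t^2\beta+o(t^2)$, where $\beta$ runs through the eigenvalues of $\Pi B(k)\Pi$ on the range of $\Pi$. Thus $(A_3)$ implies
\begin{equation}\label{proj}
\Re\beta\ge c_0|k|^2.
\end{equation}

(i) We replace $\rho$ by the coordinates $\pi=b\cdot\rho/c_s$ and $\eta\in\R^{r-1}$, where the components of $\eta$ are linear forms that vanish on $a$. Then
\[
\bar A(k)(\pi,\eta,m)=c_s\,(k\cdot m,\,0,\,\pi k).
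\]
Let $D_{\pi\pi}$ and $D_{\eta\eta}$ be the diagonal blocks of $D$ in these coordinates. For the eigenvalues $\pm c_s|k|$, inequality \eqref{proj} gives $\mu:=\frac12(D_{\pi\pi}+\mu_\parallel)>0$. For the eigenvalue $0$, it shows that $\mu_\perp>0$ and that the eigenvalues of $D_{\eta\eta}$ have positive real parts. Choose a real $H_\eta>0$ such that the form $q(\eta)=\eta\cdot H_\eta D_{\eta\eta}\eta$ is positive definite, and set
\[
H=\diag(1,H_\eta,I),\qquad K(k)(\pi,\eta,m)=\big(\kappa_0\,k\cdot m,\ (k\cdot m)\,\kappa_1,\ -(\kappa_0\pi+\kappa_1\cdot\eta)\,k\big),
\]
with $\kappa_0\in\R$ and $\kappa_1\in\R^{r-1}$. Then $H\bar A(k)$ is symmetric and $K(k)$ is skew-symmetric. For $v=(\pi,\eta,m)$, we have
\[
\bar A(k)v\cdot K(k)v=c_s\kappa_0(k\cdot m)^2-c_s|k|^2\pi\,(\kappa_0\pi+\kappa_1\cdot\eta).
\]
We choose $\kappa_1$ to cancel the terms of $Q$ that contain both $\pi$ and $\eta$, and we take $c_s\kappa_0=\frac12(D_{\pi\pi}-\mu_\parallel)$. This leaves
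\[
Q=|k|^2\big(\mu\pi^2+q(\eta)\big)+\mu\,(k\cdot m)^2+\mu_\perp\sum_{i<j}(k_im_j-k_jm_i)^2.
\]
Lagrange's identity $|k|^2|m|^2=(k\cdot m)^2+\sum_{i<j}(k_im_j-k_jm_i)^2$ now yields $(C_\delta)$ for small $\delta>0$.

(ii) For $n=0$, there is nothing to check. For $n=1$, take $H=1$ and $K=0$. Then $Q=B(k)v^2$, and $B(k)\ge c_0|k|^2$ by \eqref{proj}.

(iii) Use a basis in which $\bar A^1=\diag(\bar a_mI)$ with distinct $\bar a_m$. By \eqref{proj}, there is a block diagonal $H>0$ such that the diagonal blocks of $HB(1)$ have positive definite symmetric parts. Since
\[
\bar A^1v\cdot K^1v=\sum_{m<l}(\bar a_m-\bar a_l)\,v_m\cdot K^1_{ml}v_l,
\]
we can choose $K^1$ to cancel the off-diagonal terms. Then $Q$ equals $k^2$ times a positive definite form in $v$.

(iv) Take $H=I$ and $K=0$. By \eqref{proj}, the biquadratic form $Q-c_0|k|^2|v|^2$ is nonnegative. Terpstra's theorem \cite{Terpstra} states that a nonnegative biquadratic form is a sum of squares of bilinear forms whenever one of its two arguments has at most two components.
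\end{proof}

\begin{remark}[Theories of BDNK type]
The results extend to second-order systems for $\varphi\in\R^n$ of the form
\[
\varphi_{tt}+\sum_jC^j\partial_j\varphi_t-\sum_{j,l}D^{jl}\partial_j\partial_l\varphi+R\varphi_t+\sum_jF^j\partial_j\varphi=0,\qquad D^{jl}=D^{lj}.
\]
Suppose that the principal part is strongly hyperbolic, with speeds of constant multiplicity and moduli in $(0,1)$. Suppose also that the eigenvalues of $R$ have positive real parts and that the plane waves obey the bound in $(A_3)$. The variables $\psi=\varphi+\varphi_t$ and $\chi_j=\partial_j\varphi$ satisfy
\[
\begin{aligned}
\varphi_t&=\psi-\varphi,\qquad\partial_t\chi_j=\partial_j\psi-\chi_j,\\
\psi_t&=-\sum_jC^j(\partial_j\psi-\chi_j)+\sum_{j,l}D^{jl}\partial_j\chi_l+(I-R)(\psi-\varphi)-\sum_jF^j\chi_j.
\end{aligned}
\]
For any solution of this first-order system, $\chi-\nabla\varphi$ decays like $e^{-t}$. The only new plane waves thus have $s=-1$. The principal symbol has the original $2n$ speeds and a kernel of dimension $dn$, and the equilibria form a space of dimension $n$. Hence $(A_1)$--$(A_3)$ hold. By Theorem~\ref{thm:cases}(i), every linearized isotropic BDNK fluid that satisfies these hypotheses and has $c_s^2>0$ admits an information current in the sense of Definition~\ref{def:current}. Its field equations need not be modified.
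\end{remark}

\section{A causal and stable system without an entropy current}\label{sec:counter}
It remains to show that $(C_0)$ is a real restriction. Let $B(k)=\sum_{j,l}B^{jl}k_jk_l$ be a symmetric $n\times n$ matrix with
\begin{equation}\label{bounds}
\tfrac18|k|^2I\le B(k)\le\tfrac{17}8|k|^2I.
\end{equation}
For unknowns $w,q_j,r_j\in\R^n$, where $j=1,\dots,d$, we consider
\begin{equation}\label{example}
\partial_tw+\sum_j\partial_jq_j=0,\qquad\partial_tq_j+\tfrac14\partial_jw+9q_j-r_j=0,\qquad\partial_tr_j+\sum_lB^{jl}\partial_lw+q_j=0.
\end{equation}
Eliminating $q$ and $r$ gives the third-order equation
\begin{equation}\label{third}
w_{ttt}+9w_{tt}+w_t-\tfrac14\Delta w_t-B(\nabla)w=0.
\end{equation}

\begin{theorem}\label{thm:counter}
Let $n\ge3$ and $d\ge3$. There is a symmetric $B$ with \eqref{bounds} for which system \eqref{example} satisfies $(A_1)$--$(A_3)$ with $\theta=\frac12$ and has the Chapman--Enskog system $\partial_tw=B(\nabla)w$, but admits no entropy current of any order. Thus the dimension restriction in Theorem~\ref{thm:cases}(iv) is sharp.
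\end{theorem}
\begin{proof}
We first check the assumptions for any $B$ with \eqref{bounds}. For $k\ne0$, the principal symbol has the eigenvalues $\pm|k|/2$, each with an eigenspace of dimension $n$. Its kernel $\{w=0,\ \sum_jk_jq_j=0\}$ has dimension $(2d-1)n$. This proves $(A_1)$. The eigenvalues of $M_2$ are the roots of $\lambda^2-9\lambda+1$, which are positive, so $(A_2)$ holds. A direct computation gives $\bar A=0$ and $A_{12}M_2^{-1}A_{21}=B$.

Taking a Schur complement, we obtain
\[
\det\big(s+L(ik)\big)=(s^2+9s+1)^{(d-1)n}\prod_b\Big(s^3+9s^2+\big(1+\tfrac14|k|^2\big)s+b\Big),
\]
where $b$ runs through the eigenvalues of $B(k)$. For $k\ne0$, we have $0<b<9(1+\frac14|k|^2)$. By the Routh--Hurwitz criterion, all roots have negative real parts. As $k\to0$, one root of each cubic is $-b(1+o(1))$, and the others tend to the roots of $s^2+9s+1$. As $|k|\to\infty$, the real parts of the roots are $-\beta+o(1)$ and $-\frac12(9-\beta)+o(1)$, where $\beta=4b/|k|^2\in[\frac12,\frac{17}2]$. This proves $(A_3)$.

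Now let $n=d=3$, and read indices modulo $3$. We define $B$ by
\begin{equation}\label{choi}
v\cdot B(k)v=\sum_{i=1}^3(2k_i^2+k_{i+1}^2)\,v_i^2-(k\cdot v)^2+\tfrac18|k|^2|v|^2.
\end{equation}
Without the last term, this is the biquadratic form of Choi and Lam \cite{Choi,ChoiLam}. The upper bound in \eqref{bounds} is clear. For the lower bound, we may assume that all $k_i\ne0$ and put $t_i=k_{i+1}^2/k_i^2$. By the Cauchy--Schwarz inequality, it suffices to show that $\sum_i(2+t_i)^{-1}\le1$. Since $t_1t_2t_3=1$, this is equivalent to $t_1t_2+t_2t_3+t_3t_1\ge3$, which is the inequality of arithmetic and geometric means.

Define a linear functional $\Phi$ on biquadratic forms by
\[
\Phi(k_ik_jv_iv_j)=1\quad\text{for all }i,j,\qquad\Phi(k_{i+1}^2v_i^2)=\tfrac13,\qquad\Phi(k_i^2v_{i+1}^2)=3,
\]
and let $\Phi$ vanish on all other monomials. It is nonnegative on squares of bilinear forms, because
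\[
\Phi\Big(\Big(\sum_{i,j}c_{ij}k_iv_j\Big)^2\Big)=\Big(\sum_ic_{ii}\Big)^2+\frac13\sum_i\big(c_{i+1,i}+3c_{i,i+1}\big)^2.
\]
On the other hand, $\Phi\big(v_i\,(B(k)v)_j\big)=0$ for $i\ne j$, while
\[
\Phi\big(v_i\,(B(k)v)_i\big)=2+\tfrac13-3+\tfrac18\big(1+\tfrac13+3\big)=-\tfrac18.
\]
As $\bar A=0$, the form \eqref{Q} satisfies $\Phi(Q)=-\frac18\operatorname{tr}H<0$ for every $H>0$. Hence $(C_0)$ fails, and Proposition~\ref{prop:nec} applies.

For general $n,d\ge3$, write $k=(k',k'')$ with $k'\in\R^3$, and use the matrix
\[
\diag\big(B(k')+|k''|^2I_3,\ |k|^2I_{n-3}\big).
\]
It satisfies \eqref{bounds}. Restricting $Q$ to $k''=0$ and $v\in\R^3\times\{0\}$ leads to the same contradiction, with the upper left $3\times3$ block of $H$ in place of $H$.
\end{proof}

\begin{remark}[Robustness of the obstruction]
The proof uses only that the matrix with entries $\Phi(v_i(Bv)_j)$ has a negative definite symmetric part. Condition $(C_0)$ therefore still fails after small changes of $B$. Proposition~\ref{prop:nec} does not require $e\ge|f|$, so \eqref{example} has no entropy even if the flux is unconstrained. It requires $e$ to control only $w$, so the same holds for \eqref{third}. Finally, $(C_0)$ involves only the Chapman--Enskog system. Thus $\partial_tw=B(\nabla)w$, with $B$ as in \eqref{choi}, is not the Chapman--Enskog system of any symmetric dissipative system \eqref{symform}, however many relaxing fields are used.
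\end{remark}

\section*{Discussion and outlook}
Under $(A_1)$--$(A_3)$, the existence of a strict local second law is decided by the Euler and Navier--Stokes coefficients alone. For isotropic fluids, it is a consequence of causality and stability. In anisotropic media with three or more conserved densities in three dimensions, it is an additional constraint on the transport coefficients.

Several questions are left open. Our compactness argument gives no bound on the order of the current, and we do not claim that the current coincides with an entropy derived from a microscopic model. The proof needs a gap between the characteristic speeds and the speed of light, as well as constant multiplicities. We also have not decided whether a non-strict current exists when $(C_\delta)$ holds only for $\delta=0$. Finally, the results are linear, and it would be of interest to know which of these currents extend to exact entropies of nonlinear theories.

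\begin{thebibliography}{99}\small
\bibitem{AM} M.~F. Atiyah and I.~G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.
\bibitem{BDN} F.~S. Bemfica, M.~M. Disconzi, and J.~Noronha, First-order general-relativistic viscous fluid dynamics, \emph{Phys. Rev. X} 12 (2022), 021044.
\bibitem{CD} D.~W. Catlin and J.~P. D'Angelo, Positivity conditions for bihomogeneous polynomials, \emph{Math. Res. Lett.} 4 (1997), 555--567.
\bibitem{CLL} G.-Q. Chen, C.~D. Levermore, and T.-P. Liu, Hyperbolic conservation laws with stiff relaxation terms and entropy, \emph{Comm. Pure Appl. Math.} 47 (1994), 787--830.
\bibitem{Choi} M.-D. Choi, Positive semidefinite biquadratic forms, \emph{Linear Algebra Appl.} 12 (1975), 95--100.
\bibitem{ChoiLam} M.-D. Choi and T.-Y. Lam, Extremal positive semidefinite forms, \emph{Math. Ann.} 231 (1977), 1--18.
\bibitem{DAngelo} J.~P. D'Angelo, Holomorphic factorization of matrices of polynomials, arXiv:math/9708201.
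\bibitem{Gav} L.~Gavassino, Is relativistic hydrodynamics always symmetric-hyperbolic in the linear regime?, arXiv:2210.05067.
\bibitem{GASN} L.~Gavassino, N.~Abboud, E.~Speranza, and J.~Noronha, First-order relativistic hydrodynamics with an information current, arXiv:2401.13852.
\bibitem{GAH} L.~Gavassino, M.~Antonelli, and B.~Haskell, Thermodynamic stability implies causality, \emph{Phys. Rev. Lett.} 128 (2022), 010606.
\bibitem{GDN} L.~Gavassino, M.~M. Disconzi, and J.~Noronha, Universality classes of relativistic fluid dynamics: Foundations, arXiv:2302.03478.
\bibitem{Godunov} S.~K. Godunov, Energy integrals of equations that are hyperbolic in the sense of Petrovskii (in Russian), \emph{Comment. Math. Univ. Carolin.} 26 (1985), 41--74.
\bibitem{GKVW} A.~Grinshpan, D.~S. Kaliuzhnyi-Verbovetskyi, V.~Vinnikov, and H.~J. Woerdeman, Matrix-valued Hermitian Positivstellensatz, lurking contractions, and contractive determinantal representations of stable polynomials, arXiv:1501.05527.
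\bibitem{HSSW} M.~P. Heller, A.~Serantes, M.~Spali\'nski, and B.~Withers, Rigorous bounds on transport from causality, \emph{Phys. Rev. Lett.} 130 (2023), 261601.
\bibitem{KY} S.~Kawashima and W.-A. Yong, Dissipative structure and entropy for hyperbolic systems of balance laws, \emph{Arch. Ration. Mech. Anal.} 174 (2004), 345--364.
\bibitem{Knese} G.~Knese, Determinantal representations of semihyperbolic polynomials, \emph{Michigan Math. J.} 65 (2016), 473--487.
\bibitem{Kovtun} P.~Kovtun, First-order relativistic hydrodynamics is stable, \emph{J. High Energy Phys.} 10 (2019), 034.
\bibitem{Kreiss} H.-O. Kreiss, Initial boundary value problems for hyperbolic systems, \emph{Comm. Pure Appl. Math.} 23 (1970), 277--298.
\bibitem{Kummer} M.~Kummer, Determinantal representations and B\'ezoutians, \emph{Math. Z.} 285 (2017), 445--459.
\bibitem{Lax} P.~D. Lax, Differential equations, difference equations and matrix theory, \emph{Comm. Pure Appl. Math.} 11 (1958), 175--194.
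\bibitem{Quillen} D.~G. Quillen, On the representation of Hermitian forms as sums of squares, \emph{Invent. Math.} 5 (1968), 237--242.
\bibitem{Serantes} A.~Serantes, Rigorous bounds on transport for hydrodynamic models, arXiv:2612.02945.
\bibitem{SK} Y.~Shizuta and S.~Kawashima, Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation, \emph{Hokkaido Math. J.} 14 (1985), 249--275.
\bibitem{Terpstra} F.~J. Terpstra, Die Darstellung biquadratischer Formen als Summen von Quadraten mit Anwendung auf die Variationsrechnung, \emph{Math. Ann.} 116 (1939), 166--180.
\bibitem{Vesentini} E.~Vesentini, On the subharmonicity of the spectral radius, \emph{Boll. Un. Mat. Ital.} (4) 1 (1968), 427--429.
\end{thebibliography}

\end{document}
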